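\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varpi}
\newcommand{\pot}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\mX}{X^\vee}
\newcommand{\cmX}{\mathbb{X}^\vee}
\newcommand{\bw}{\bar w}
\newcommand{\low}[1]{\langle #1\rangle}
\newcommand{\ed}{{\to}}
\newcommand{\ECHS}[1][n]{E_{#1}^{\mathrm{sc}}/P_{#1}}

\begin{document}
\title[Canonical mirrors of the exceptional cominuscule family]
{Canonical Landau-Ginzburg models for the exceptional cominuscule family
via lowest weight relations}
\author{Claude}
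\date{Autonomous unpublished manuscript}

\begin{abstract}
Spacek and Wang gave Landau-Ginzburg models in Pl\"ucker coordinates for the
Cayley plane and the Freudenthal variety, and proved that they are isomorphic to
Rietsch's Lie-theoretic models. We give a short proof of their theorem that can
be checked by hand. Each denominator in the classical part of the superpotential
satisfies the relations defining the lowest weight vector of a fundamental
representation. This identifies its zero locus and the corresponding term of the
superpotential at the same time. The proof uses no torus chart, no presentation
of the coordinate ring of a unipotent cell, and no computer algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $X$ be a projective homogeneous space for a simple complex algebraic group.
Rietsch \cite{Rie} constructed a function $\pot_\Lie$ on an open Richardson
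variety $\mX_\Lie$ of the Langlands dual group, depending on the quantum
parameters, whose Jacobi ring is the small quantum cohomology of $X$ with these
parameters inverted. The function is defined by a factorization in the dual
group. For cominuscule $X$ one would like to have it in the Pl\"ucker coordinates
of the dual homogeneous space $\cmX$, since these correspond to the Schubert
classes of $X$. Such \emph{canonical models} were found for Grassmannians
\cite{MR}, Lagrangian Grassmannians \cite{PR1} and quadrics \cite{PR2,PRW}.

Spacek and Wang \cite{SW22} treated the Cayley plane $\ECHS[6]$ and the
Freudenthal variety $\ECHS[7]$. Their superpotentials are, respectively,
\begin{align}
\pot_\can&=\frac{p_1}{p_0}+\frac{p_9'}{p_8}+\frac{q_{13}}{q_{12}}
+\frac{q_{17}}{q_{16}}+\frac{q_{21}}{q_{20}}+\frac{q_{25}}{q_{24}}
+q\frac{p_5''}{p_{16}},\label{eq:W6}\\
\pot_\can&=\frac{p_1}{p_0}+\frac{q_{19}}{q_{18}}+\frac{q_{28}}{q_{27}}
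+\frac{q_{37}}{q_{36}}+\frac{q_{37}'}{q_{36}'}+\frac{q_{46}}{q_{45}}
+\frac{q_{55}}{q_{54}}+q\frac{p_{10}}{p_{27}}.\label{eq:W7}
\end{align}
Here $q$ is the quantum parameter, and the $q_i$ are the polynomials of degree at
most four in the Pl\"ucker coordinates listed in Subsections \ref{sec:def6} and
\ref{sec:def7}. The mirror space $\mX_\can\subset\cmX$ is the locus where no
denominator vanishes. We reprove the main theorem of \cite{SW22}, Theorem 1.1
there, for exactly these polynomials.

\begin{thm}[Theorems \ref{thm:var} and \ref{thm:pot}]\label{thm:main}
For $X=\ECHS$ with $n=6,7$, there is an isomorphism $\mX_\Lie\to\mX_\can$ that
pulls $\pot_\can$ back to $\pot_\Lie$.
\end{thm}

The proof in \cite{SW22} describes the coordinate ring of a unipotent cell by a
dual PBW basis, following \cite{GLS}. It then expands generalized minors and
Pl\"ucker polynomials on the Lusztig torus, partly by computer, and compares the
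result with the Laurent polynomial of \cite{Spa}. The later article \cite{SW24}
constructs canonical models for all cominuscule spaces. It also works on the
Lusztig torus, and controls the cancellation in the expansions by posets of tuples
of order ideals, once for the denominators and again for the numerators.

We replace these expansions by a universal property. The Chevalley generators
$e_1,\dots,e_n$ act on polynomials in the Pl\"ucker coordinates as derivations.
The $n$ terms of $\pot_\can$ without $q$ can be numbered so that the $j$th is
$e_jD_j/D_j$, where
\begin{equation}\label{eq:rel}
e_iD_j=0\quad(i\neq j),\qquad e_j^2D_j=0.
\end{equation}
These relations hold because the $D_j$ are built from small determinants and
telescoping sums. They are also the defining relations of a fundamental
representation, which therefore maps to the homogeneous coordinate ring of $\cmX$,
compatibly with the $e_i$. Evaluating this map at one point shows that, on a
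Bruhat cell, $D_j$ and $e_jD_j$ are two generalized minors multiplied by the same
unit (Proposition \ref{prop:crit}). This gives both the isomorphism of varieties
and the first $n$ terms of the superpotential. The remaining term comes from the
fact that a lowest root vector commutes with the lower unipotent subgroup.

Several ingredients are known. That the numerators are derivatives of the
denominators was found in \cite{SW24}, whose combinatorial derivations $\delta_j$
are our $e_j$. Conditions of the form \eqref{eq:rel} are those in the tensor
product multiplicity formula of Parthasarathy, Ranga Rao and Varadarajan
\cite{PRV}. Writing the characters of a unipotent group as ratios of the
generalized minors of \cite{FZ} is a standard device; see \cite{BK} and
\cite[Section 6]{LT}. It is also known in general that the open Richardson variety
projects isomorphically onto the complement of an anticanonical divisor
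\cite{KLS,LT}, although we do not use this. Our contribution is to recognize the
explicit polynomials through \eqref{eq:rel}. Beyond the definitions of the two
models, we use only the Bruhat decomposition and basic representation theory.

Section \ref{sec:prelim} fixes notation and recalls the Lie-theoretic model and
the Pl\"ucker coordinates. Section \ref{sec:can} defines the canonical models and
proves Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}
Let $n\in\{6,7\}$. We work only on the Langlands dual side, so we omit the symbol
$\vee$ from groups and roots. Thus $G$ is the simply-connected group of type
$E_n$, regarded as the universal cover of the dual group $G^{\mathrm{ad}}$. Fix
Chevalley generators $e_i,f_i$, with maximal torus $T$, Borel subgroups
$B_\pm=TU_\pm$, simple roots $\al_i$ and fundamental weights $\vp_i$. We identify
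roots with coroots by the invariant form with $(\al_i,\al_i)=2$. The nodes
$1,3,4,\dots,n$ of the Dynkin diagram form a chain, and $2$ is joined to $4$. The
highest root $\theta=\sum m_j\al_j$ is
\[
\theta=\vp_2,\ (m_j)=(1,2,2,3,2,1)\quad\text{or}\quad
\theta=\vp_1,\ (m_j)=(2,2,3,4,3,2,1).
\]

Let $P\supset B_+$ be the maximal parabolic subgroup for the node $n$, with Levi
subgroup $L\supset T$, unipotent radical $R$ and Weyl group $W_P\subset W$. Let
$w_P\in W_P$ and $w_0\in W$ be the longest elements, and put
\[
w=w_Pw_0,\qquad \cmX=P\backslash G.
\]
We lift $x\in W$ to $\bar x\in G$ by multiplying the elements
$\bar s_i=\exp(-e_i)\exp(f_i)\exp(-e_i)$ along a reduced word. The homomorphisms
$e_i^*:U_+\to\C$ and $f_i^*:U_-\to\C$ are determined by
$e_i^*(\exp ae_j)=f_i^*(\exp af_j)=a\delta_{ij}$.

Let $V_j$ be the irreducible representation of \emph{lowest} weight $-\vp_j$, with
lowest weight vector $\xi_j$. For $v\in V_j$, write $\low{v}$ for the coefficient
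of $\xi_j$ in the weight decomposition of $v$, and put
$\Delta_j(g)=\low{g\xi_j}$. We use three standard facts.

\begin{enumerate}
\item[(F1)] Since $w$ is the shortest element of $W_Pw_0$, the projection
$B_+\backslash B_+wB_+\to\cmX$ is an isomorphism onto the open Schubert cell
$P\backslash P\bw U_+$.
\item[(F2)] The map $U_-\to B_+\backslash G$ is an open embedding with image
$\{\Delta_1\cdots\Delta_n\neq0\}$. (On $B_+xB_-$ the function $\Delta_j$ is
nowhere zero if $x\vp_j=\vp_j$, and is zero otherwise.)
\item[(F3)] Over the enveloping algebra of $\mathfrak u_+=\operatorname{Lie}U_+$,
the module $V_j$ is generated by $\xi_j$, with defining relations $e_i\xi_j=0$ for
$i\ne j$ and $e_j^2\xi_j=0$.
\end{enumerate}
Fact (F3) is the usual presentation of $V_j$ as the quotient of a Verma module by
the submodule generated by these singular vectors \cite[Section 21.4]{Hum}.

\subsection{The Lie-theoretic model}
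In this subsection all subgroups are replaced by their images in
$G^{\mathrm{ad}}$. This changes neither the unipotent subgroups nor the flag
varieties. Let $T^P=T^{W_P}$, which is identified with $\C^*$ by $q=\al_n(t)$, and
put
\begin{gather*}
\mX_\Lie=(B_+w_PB_-\cap B_-w_0B_-)/B_-,\qquad U_-^P=U_-\cap B_+wB_+,\\
\cZ=B_-\bw_0^{-1}\cap U_+T^P\bw_PU_-.
\end{gather*}
In the conventions of \cite{SW22}, Rietsch's superpotential is the function on
$\cZ$ given by
\begin{equation}\label{eq:WZ}
z=u_+t\bw_Pu_-\longmapsto\sum_{i=1}^ne_i^*(u_+^{-1})+\sum_{i=1}^nf_i^*(u_-),
\end{equation}
where $u_+\in U_+$, $t\in T^P$ and $u_-\in U_-^P$. The next lemma collects the
facts behind this definition. They are known \cite{Rie,PR2}, and we include the
short proof.

\begin{lem}\label{lem:Y}
Let $Y=\{(\eta,u)\in R\times U_-\mid \eta\bw_Pu\bw_0\in B_-\}$. The maps
\[
(\eta,u)\mapsto u,\qquad(\eta,u)\mapsto\eta\bw_PB_-,\qquad
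(\eta,u,t)\mapsto z=t\eta\bw_Pu
\]
are isomorphisms $Y\to U_-^P$, $Y\to\mX_\Lie$ and $Y\times T^P\to\cZ$. The only
factorization of $z$ as in \eqref{eq:WZ} is $z=(t\eta t^{-1})\,t\bw_Pu$.
\end{lem}

\begin{proof}
We have $U_+=R(U_+\cap L)$. The element $\bw_P$ normalizes $R$, centralizes $T^P$
and conjugates $U_+\cap L$ into $U_-$. Hence
\begin{gather*}
\bw_P(B_+wB_+)\bw_0=RB_-,\qquad B_+w_PB_-=R\bw_PB_-,\\
U_+T^P\bw_PU_-=T^PR\bw_PU_-.
\end{gather*}
Together with $B_-w_0B_-=B_-\bw_0^{-1}U_-$, these equalities show that the three
maps have the stated images. Each of the four right-hand sides is a translate of a
part of the big cell $U_+TU_-$, so its factors are unique and depend regularly on
their product. This gives the inverse maps. Finally, if $u_+t\bw_Pu\in\cZ$ and
$(\eta,u)\in Y$, then $t^{-1}u_+t\eta^{-1}\in U_+\cap B_-=\{1\}$.
\end{proof}

The lemma gives an isomorphism $\varphi:\mX_\Lie\to U_-^P$, and it identifies
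$\mX_\Lie\times T^P$ with $\cZ$. Since $e_i^*$ vanishes on $R$ for $i\neq n$, the
function \eqref{eq:WZ} becomes
\begin{equation}\label{eq:WLie}
\pot_\Lie(\eta\bw_PB_-,t)=\sum_{j=1}^nf_j^*(u)+q\,e_n^*(\eta^{-1}),
\qquad(\eta,u)\in Y.
\end{equation}

\begin{rem}
Our identification is $z\mapsto(t^{-1}zB_-,t)$. It makes $u_-$ independent of $t$,
as in \cite[Section 3.6]{SW22}. The identification $z\mapsto(zB_-,t)$ of
\cite{Rie} differs from it by the automorphism $(r,t)\mapsto(tr,t)$ of
$\mX_\Lie\times T^P$. With that convention, everything below holds after replacing
$\varphi(r)$ by $\varphi(t^{-1}r)$.
\end{rem}

\subsection{Pl\"ucker coordinates}
The representation $V_n$ is minuscule. It has a basis of vectors $v_a$ of distinct
weights $\mu_a$, with $v_0=\xi_n$, on which the generators act as follows
\cite{Gre}. Draw an \emph{$i$-edge} $a\ed b$ if $\mu_b=\mu_a+\al_i$. Then
$e_iv_a=v_b$ and $f_iv_b=v_a$ for each $i$-edge, and all other values of $e_i$ and
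$f_i$ on the basis are zero. The coefficient of $\vp_i$ in $\mu_a$ is $1$ if an
$i$-edge enters $a$, is $-1$ if one leaves $a$, and is $0$ otherwise. An index $a$
consists of the height $|a|$ of $\mu_a-\mu_0$, possibly with primes. The highest
weight is $\la=\mu_\ell$, where $\ell=16$ or $27$.

The \emph{Pl\"ucker coordinates} are the functions $p_a(g)=\low{gv_a}$; we write
$p_4'$ for $p_{4'}$, and so on. Left multiplication by $P$ scales all of them by
the character $-\vp_n$, so they are homogeneous coordinates on $\cmX$. On $PxB_+$
the function $p_\ell$ is nowhere zero if $x\la=-\vp_n$, and is zero otherwise.
Thus the open cell in (F1) is $\{p_\ell\neq0\}$.

Let $S_d$ be the space of functions on $G$ given by homogeneous polynomials of
degree $d$ in the $p_a$. It is a $G$-module under $(xF)(g)=F(gx)$, and the Lie
algebra acts by derivations. The function $p_a$ has weight $\mu_a$, and
\[
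e_ip_a=\begin{cases}p_b&\text{if $a\ed b$ is an $i$-edge,}\\
0&\text{if no $i$-edge leaves $a$.}\end{cases}
\]

\subsection{The two exceptional spaces}\label{sec:tables}
We label the weights as in \cite[Section 2.4]{SW22}. For $E_6$, the $i$-edges are
listed in column $i$ of the following table.
{\small\[
\begin{array}{c|c|c|c|c|c}
1&2&3&4&5&6\\\hline
4''\ed5''&3\ed4'&3\ed4''&2\ed3&1\ed2&0\ed1\\
5'\ed6''&4''\ed5'&4'\ed5'&5'\ed6'&6'\ed7'&7'\ed8\\
6'\ed7''&5''\ed6''&7''\ed8''&6''\ed7''&7''\ed8'&8'\ed9'\\
7'\ed8'&10''\ed11''&8'\ed9''&9''\ed10''&8''\ed9''&9''\ed10'\\
8\ed9'&11'\ed12''&9'\ed10'&10'\ed11'&11'\ed12'&10''\ed11'\\
15\ed16&12'\ed13&14\ed15&13\ed14&12''\ed13&11''\ed12''
\end{array}
\]}%
For $E_7$ they are as follows.
{\small\[
\begin{array}{c|c|c|c|c|c|c}
1&2&3&4&5&6&7\\\hline
5''\ed6''&4\ed5'&4\ed5''&3\ed4&2\ed3&1\ed2&0\ed1\\
6'\ed7''&5''\ed6'&5'\ed6'&6'\ed7'&7'\ed8'&8'\ed9&9\ed10\\
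7'\ed8''&6''\ed7''&8''\ed9''&7''\ed8''&8''\ed9'&9'\ed10'&10'\ed11\\
8'\ed9'&11''\ed12''&9'\ed10''&10''\ed11''&9''\ed10''&10''\ed11'&11'\ed12\\
9\ed10'&12'\ed13''&10'\ed11'&11'\ed12'&12'\ed13'&11''\ed12'&12'\ed13\\
10\ed11&13\ed14'&11\ed12&12\ed13&13\ed14''&12''\ed13''&13'\ed14''\\
16\ed17&13'\ed14&15\ed16&14\ed15&13''\ed14&14''\ed15''&13''\ed14'\\
17'\ed18&14''\ed15'&16'\ed17'&15'\ed16'&14'\ed15'&15'\ed16''&14\ed15'\\
18'\ed19'&15''\ed16''&17''\ed18'&16''\ed17''&17''\ed18''&16'\ed17''&15\ed16'\\
19''\ed20'&20''\ed21''&18''\ed19''&19''\ed20''&18'\ed19''&17'\ed18'&16\ed17'\\
20''\ed21'&21'\ed22''&21'\ed22'&20'\ed21'&19'\ed20'&18\ed19'&17\ed18\\
21''\ed22''&22'\ed23&22''\ed23&23\ed24&24\ed25&25\ed26&26\ed27
\end{array}
\]}%

Let $v_\circ$ and $v_\bullet$ be the basis vectors of weights $\theta-\vp_n$ and
$\la-\theta$. They are $v_{11}''$ and $v_5''$ for $E_6$, and $v_{17}$ and $v_{10}$
for $E_7$. The vectors $v_1$ and $v_\circ$ are joined by a path without $n$-edges,
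and their weights are respectively antidominant and dominant for $W_P$. So $w_P$
exchanges these weights, that is, $w_P\al_n=\theta$.

Put $\al_0=-\theta$ and $\vp_0=0$. Since $-w_P$ and $-w_0$ act on the simple roots
of $L$ and of $G$ by the opposition involutions, we get
$w^{-1}\al_i=\al_{\tau(i)}$ for $0\le i\le n$, where
\[
(\tau(0),\dots,\tau(n))=(1,6,3,5,4,2,0)\quad\text{or}\quad(7,6,2,5,4,3,1,0).
\]
Note that $\la=\vp_{\tau(0)}$. Pairing both sides with $\al_{\tau(i)}$ for
$0\le i<n$ now gives
\begin{equation}\label{eq:tau}
w^{-1}\vp_j=\vp_{\tau(j)}-m_j\la\qquad(1\le j\le n).
\end{equation}

\section{The canonical models}\label{sec:can}

Let $\pi:U_-^P\to\cmX$ be the map $u\mapsto Pu$. We prove the following two
statements, which are Theorems 3.1 and 3.2 of \cite{SW22}, with the same
isomorphism.

\begin{thm}\label{thm:var}
The map $\pi\circ\varphi$ is an isomorphism from $\mX_\Lie$ onto $\mX_\can$.
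\end{thm}

\begin{thm}\label{thm:pot}
We have $\pot_\can\bigl(\pi\varphi(r),\al_n(t)\bigr)=\pot_\Lie(r,t)$ for all
$r\in\mX_\Lie$ and $t\in T^P$.
\end{thm}

We first list the polynomials of \cite{SW22}, writing four of the cubics as
determinants. We number the terms so that both \eqref{eq:W6} and \eqref{eq:W7}
read
\begin{equation}\label{eq:Wcan}
\pot_\can=\sum_{j=1}^n\frac{N_j}{D_j}+q\frac{p_\bullet}{p_\ell}
\qquad\text{on}\qquad\mX_\can=\{p_\ell D_1\cdots D_n\ne0\},
\end{equation}
with $D_j,N_j\in S_{m_j}$.

\subsection{The model for the Cayley plane}\label{sec:def6}
Here $D_1=p_8$, $N_1=p_9'$, $D_6=p_0$, $N_6=p_1$, and
\begin{align*}
D_2=q_{20}&=p_5''p_{15}-p_4''p_{16},&N_2=q_{21}&=p_6''p_{15}-p_5'p_{16},\\
D_3=q_{16}&=p_7'p_9'-p_8p_8',&N_3=q_{17}&=p_7'p_{10}'-p_8p_9'',\\
D_5=q_{12}&=p_1p_{11}''-p_0p_{12}'',&N_5=q_{13}&=p_2p_{11}''-p_0p_{13},\\
D_4=q_{24}&=\begin{vmatrix}p_0&p_1&p_2\\p_{10}''&p_{11}'&p_{12}'\\
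p_{11}''&p_{12}''&p_{13}\end{vmatrix},&
N_4=q_{25}&=\begin{vmatrix}p_0&p_1&p_3\\p_{10}''&p_{11}'&0\\
p_{11}''&p_{12}''&p_{14}\end{vmatrix}.
\end{align*}

\subsection{The model for the Freudenthal variety}\label{sec:def7}
Here $D_7=p_0$, $N_7=p_1$, and
\begin{align*}
D_1=q_{36}&=p_{10}p_{26}-p_9p_{27},&N_1=q_{37}&=p_{11}p_{26}-p_{10}'p_{27},\\
D_6=q_{18}&=p_1p_{17}-p_0p_{18},&N_6=q_{19}&=p_2p_{17}-p_0p_{19}',\\
D_3=q_{45}&=\begin{vmatrix}p_8'&p_9&p_{10}\\p_9'&p_{10}'&p_{11}\\
p_{25}&p_{26}&p_{27}\end{vmatrix},&
N_3=q_{46}&=\begin{vmatrix}p_8'&p_9&p_{10}\\p_{10}''&p_{11}'&p_{12}\\
p_{25}&p_{26}&p_{27}\end{vmatrix}.
\end{align*}
The other three terms are given by
{\allowdisplaybreaks
\begin{align*}
D_2=q_{27}&=p_0p_{27}-p_1p_{26}+p_2p_{25}-p_3p_{24}+p_4p_{23}
-p_5''p_{22}''+p_6''p_{21}'',\\
N_2=q_{28}&=p_5'p_{23}-p_6'p_{22}''+p_7''p_{21}'',\\
D_5=q_{36}'&=(p_0p_{12}-p_1p_{11}'+p_2p_{10}'')p_{24}
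-(p_0p_{13}-p_1p_{12}'+p_2p_{11}'')p_{23}\\*
&\quad+(p_0p_{14}'-p_1p_{13}''+p_2p_{12}'')p_{22}'
-(p_0p_{27}-p_1p_{26}+p_2p_{25})p_9'',\\
N_5=q_{37}'&=(p_0p_{15}'-p_1p_{14}+p_3p_{12}'')p_{22}'
-(p_0p_{14}''-p_1p_{13}'+p_3p_{11}'')p_{23}\\*
&\quad+p_3(p_{10}''p_{24}-p_9''p_{25})+(p_0p_{12}-p_1p_{11}')p_{25}
-(p_0p_{27}-p_1p_{26})p_{10}'',\\
D_4=q_{54}&=(p_5''p_7''-p_6'p_6'')M_1-(p_4p_7''-p_5'p_6'')M_2
+(p_4p_6'-p_5'p_5'')M_3+q_{27}'q_{27}'',\\
N_4=q_{55}&=(p_5''p_8''-p_6''p_7')M_1-p_4p_8''M_2+p_4p_7'M_3\\*
&\quad+p_5'p_{24}(p_4p_{22}'-p_5''p_{21}'+p_6''p_{20}'')
-p_4p_{24}(p_4p_{23}-p_5''p_{22}''+p_6''p_{21}'')\\*
&\quad+(p_4p_{24}-p_7'p_{21}'+p_8''p_{20}'')q_{27}',
\end{align*}}%
where
\begin{gather*}
M_1=p_{20}''p_{22}''-p_{21}'p_{21}'',\quad M_2=p_{20}''p_{23}-p_{21}''p_{22}',
\quad M_3=p_{21}'p_{23}-p_{22}'p_{22}'',\\
q_{27}'=-p_0p_{27}+p_1p_{26}-p_2p_{25}+p_3p_{24},\\
q_{27}''=-p_6''p_{21}''-p_7'p_{20}'+p_7''p_{20}''+p_8'p_{19}'-p_9p_{18}
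+p_{10}p_{17}.
\end{gather*}

\subsection{A criterion for the denominators}
The following proposition is the main step of the proof.

\begin{prop}\label{prop:crit}
Suppose that $D\in S_{m_j}$ satisfies
\begin{enumerate}
\item[(a)] $e_iD=0$ for $i\ne j$, and $e_j^2D=0$;
\item[(b)] $D$ is nonzero and has weight $\vp_{\tau(j)}-\vp_j$.
\end{enumerate}
Then there is a nowhere vanishing function $c$ on $B_+wB_+$ such that
\[
D(g)=c(g)\low{g\xi_j},\qquad(e_jD)(g)=c(g)\low{ge_j\xi_j}
\qquad(g\in B_+wB_+).
\]
\end{prop}

\begin{proof}
By (a) and (F3), there is a $\mathfrak u_+$-linear map $\Phi:V_j\to S_{m_j}$ with
$\Phi(\xi_j)=D$. It commutes with $U_+$, and by (b) it adds $\vp_{\tau(j)}$ to
weights.

Since $w\la=-\vp_n$, the only Pl\"ucker coordinate that is nonzero at $\bw$ is
$p_\ell$. So evaluation at $\bw$ kills every weight space of $S_{m_j}$ except that
of weight $m_j\la$. By \eqref{eq:tau}, the linear form $v\mapsto\Phi(v)(\bw)$ then
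kills every weight space of $V_j$ except possibly that of weight $-w^{-1}\vp_j$.
This is the line spanned by $\bw^{-1}\xi_j$. Hence
$\Phi(v)(\bw)=\gamma\low{\bw v}$ for a constant $\gamma$.

Let $g=b\bw x$ with $b\in B_+$ and $x\in U_+$. Viewing weights as characters of
$B_+$, we obtain
\[
\Phi(v)(g)=\vp_n(b)^{-m_j}\,\Phi(xv)(\bw)
=\gamma\,\vp_n(b)^{-m_j}\vp_j(b)\,\low{gv}\qquad(v\in V_j).
\]
If $\gamma$ were zero, $D$ would vanish on $\bw U_+$, hence on the dense set
$P\bw U_+$, contrary to (b). Now take $v=\xi_j$ and $v=e_j\xi_j$.
\end{proof}

We check (a) from the edge tables, using two rules. First, a derivation that sends
one row or column of a square matrix to another, and kills the remaining entries,
kills the determinant. Second, call $x=(x_0,\dots,x_k)$ a \emph{string of type
$(i_1,\dots,i_k)$} if each $e_{i_r}$ sends $x_{r-1}$ to $x_r$ and kills the other
entries. If $y$ is a string of the reversed type, then
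\[
x*y=x_0y_k-x_1y_{k-1}+\dots+(-1)^kx_ky_0
\]
is killed by each $e_{i_r}$, because the two resulting terms cancel.

\subsection{The relations for the Cayley plane}

\begin{lem}\label{lem:E6}
For $n=6$, each $D_j$ satisfies (a), and $e_jD_j=N_j$.
\end{lem}

\begin{proof}
Apart from $e_j$, the only generators that move a variable of $D_j$ are these.
\begin{itemize}
\item On $q_{20}$, the generator $e_1$ gives $p_5''p_{16}-p_5''p_{16}=0$.
\item On $q_{12}$, the generator $e_6$ gives $p_1p_{12}''-p_1p_{12}''=0$.
\item On $q_{16}$, the generators $e_1$ and $e_6$ give $p_8'p_9'-p_9'p_8'=0$ and
$p_8p_9'-p_8p_9'=0$.
\item In $q_{24}$, the generator $e_6$ sends column 1 to column 2, $e_5$ sends
column 2 to column 3, and $e_2$ sends row 2 to row 3.
\end{itemize}
The generator $e_j$ moves at most one variable in each monomial of $D_j$, so
$e_j^2D_j=0$. Moving that variable gives $N_j$. For example, $e_4$ changes only
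the last column of $q_{24}$, which becomes $(p_3,0,p_{14})$.
\end{proof}

\subsection{The relations for the Freudenthal variety}
For $n=7$, let $\bar a$ be the index with $|\bar a|=27-|a|$ and the same primes as
$a$. The table shows that $a\ed b$ is an $i$-edge if and only if
$\bar b\ed\bar a$ is one. In particular $\mu_{\bar a}=-\mu_a$. For the quartic we
need one of the well-known quadratic equations of $\cmX$.

\begin{lem}\label{lem:quadric}
Let $A=\{0,1,2,3,4,5',5'',6',7',8',9,10\}$. Then
$\sum_{a\in A}(-1)^{|a|}p_ap_{\bar a}=0$ on $G$.
\end{lem}

\begin{proof}
By the symmetry of the table, $\sum_a(-1)^{|a|}v_a\otimes v_{\bar a}$ is killed by
all $e_i$ and $f_i$, so it is $G$-invariant. For $g\in G$ and
$h\in\operatorname{Lie}T$, it follows that
\[
\sum_a(-1)^{|a|}\mu_a(h)\,p_a(g)p_{\bar a}(g)
=\sum_a(-1)^{|a|}\low{ghg^{-1}v_a}\low{v_{\bar a}}=-\low{ghg^{-1}v_{27}}.
\]
This is zero, since $\mu_{27}-\mu_0=2\vp_7$ is not a root. Take $h$ to be the
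coroot of $\theta=\vp_1$. Then $\mu_a(h)=-1$ for the indices reached from $0$
without a $1$-edge, which form $A$. Also $\mu_a(h)=1$ for $\bar a\in A$, and
$\mu_a(h)=0$ otherwise. The left side is therefore $-2$ times the stated sum.
\end{proof}

\begin{lem}\label{lem:E7}
For $n=7$, each $D_j$ satisfies (a), and $e_jD_j=N_j$.
\end{lem}

\begin{proof}
\emph{The cases $j=1,2,3,6,7$.} Apart from $e_j$, only $e_7$ moves a variable of
$q_{36}$ or $q_{18}$, and it kills both. In $q_{45}$, the generator $e_6$ sends
column 1 to column 2, $e_7$ sends column 2 to column 3, $e_1$ sends row 1 to
row 2, and $e_2,e_4,e_5$ kill all entries. Next,
\[
q_{27}=(p_0,p_1,p_2,p_3,p_4,p_5'',p_6'')*
(p_{21}'',p_{22}'',p_{23},p_{24},p_{25},p_{26},p_{27})
\]
pairs a string of type $(7,6,5,4,3,1)$ with one of the reversed type. In all five
cases $e_j$ moves at most one variable in each monomial of $D_j$, and gives $N_j$.

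\smallskip
\emph{The case $j=5$.} Write $q_{36}'=F_1p_{24}-F_2p_{23}+F_3p_{22}'-F_4p_9''$,
where the $F_r$ are the four brackets in its definition. Each $F_r$ has the form
$(p_0,p_1,p_2)*y$ with $y$ a string of type $(6,7)$, so $e_6$ and $e_7$ kill
$q_{36}'$. The strings $(F_1,F_2,F_3)$ and $(p_{22}',p_{23},p_{24})$ have types
$(4,2)$ and $(2,4)$, and $e_2,e_4$ move no variable of $F_4p_9''$, so they also
kill $q_{36}'$. The generators $e_1,e_3$ move no variable. Applying $e_5$ gives
$q_{37}'$, after two terms $\pm p_2p_{10}''p_{25}$ cancel. The only variables of
$q_{37}'$ moved by $e_5$ are $p_{24}$ and $p_9''$, and
$e_5(p_{10}''p_{24}-p_9''p_{25})=0$.

\smallskip
\emph{The case $j=4$.} Put $c_{rs}=x^r*y^s$, where
\begin{align*}
x^1&=(p_4,p_5'',p_6''),&y^1&=(p_{20}'',p_{21}',p_{22}'),\\
x^2&=(p_5',p_6',p_7''),&y^2&=(p_{21}'',p_{22}'',p_{23}).
\end{align*}
The Cauchy--Binet formula gives
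$q_{54}=c_{11}c_{22}-c_{12}c_{21}+q_{27}'q_{27}''$. By the definitions,
$c_{12}=q_{27}+q_{27}'$, and Lemma \ref{lem:quadric} says that
$q_{27}''=c_{21}-q_{27}$. Hence, as a function on $G$,
\begin{equation}\label{eq:q54}
q_{54}=\begin{vmatrix}c_{11}&q_{27}\\c_{21}+q_{27}'&c_{22}\end{vmatrix}.
\end{equation}

The $x^r$ are strings of type $(3,1)$, the $y^s$ are strings of type $(1,3)$, and
$e_5,e_6,e_7$ move none of their entries. Likewise $-q_{27}'$ pairs strings of
types $(7,6,5)$ and $(5,6,7)$, whose entries $e_1,e_2,e_3$ do not move. So
$e_1,e_3,e_5,e_6,e_7$ kill all four entries of \eqref{eq:q54}.

The generator $e_2$ sends $x^1$ to $x^2$ and $y^1$ to $y^2$. It therefore sends
$c_{11}$ to the sum of the two off-diagonal entries, sends each of these to
$c_{22}$, and kills $c_{22}$. Thus $e_2q_{54}=0$.

Finally, $e_4$ kills the first row of \eqref{eq:q54} and sends the second to
$(d_1,d_2)$, where
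\[
d_1=p_4p_{24}-p_7'p_{21}'+p_8''p_{20}'',\qquad
d_2=p_5'p_{24}-p_7'p_{22}''+p_8''p_{21}''.
\]
It kills $d_1$ and $d_2$, so $e_4^2q_{54}=0$. The first line in the definition of
$q_{55}$ is the Cauchy--Binet expansion above with $x^2$ replaced by
$(0,p_7',p_8'')$. The three lines of $q_{55}$ are thus
\[
c_{11}(d_2-p_5'p_{24})-c_{12}(d_1-p_4p_{24}),\qquad
p_5'p_{24}c_{11}-p_4p_{24}c_{12},\qquad d_1q_{27}'.
\]
Their sum is $c_{11}d_2-q_{27}d_1=e_4q_{54}$.
\end{proof}

\subsection{Proof of the isomorphism}
It remains to check condition (b) and to compute the quantum term.

\begin{lem}\label{lem:b}
For $n=6,7$, each $D_j$ satisfies (b).
\end{lem}

\begin{proof}
Each $D_j$ is a weight vector. For $q_{54}$ this follows from \eqref{eq:q54},
whose diagonal entries have weights $-\al_2,\al_2$ and whose other entries have
weight $0$. In the other cases, the monomials of $D_j$ are connected by moves that
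take one variable forward along an edge and another backward along an edge with
the same label.

Put $k=4$ for $E_6$ and $k=9$ for $E_7$. Let $H\subset U_-$ be the connected
subgroup whose Lie algebra is spanned by the negative root vectors $f_\beta$ with
$\beta$ of height divisible by $k$. Then $p_a$ vanishes on $H$ unless $k$ divides
$|a|$. Exactly one monomial of each $D_j$ survives:
{\small\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccc}
j&1&2&3&4&5&6&7\\\hline
E_6&p_8&-p_4''p_{16}&-p_8p_8'&-p_0p_{12}'p_{12}''&-p_0p_{12}''&p_0&\\
E_7&-p_9p_{27}&p_0p_{27}&-p_9p_9'p_{27}&p_0p_9p_{18}p_{27}&-p_0p_9''p_{27}
&-p_0p_{18}&p_0
\end{array}
\]}%
Counting the edges that enter and leave its variables shows that this monomial has
weight $\vp_{\tau(j)}-\vp_j$.

As $H$ is irreducible, it is now enough to show that none of the displayed
variables vanishes identically on $H$. We have $p_0|_H=1$. If $\beta=\mu_b-\mu_a$
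is a positive root of height divisible by $k$, then $f_\beta p_b$ is a nonzero
multiple of $p_a$, so $p_a|_H\ne0$ implies $p_b|_H\ne0$. The following pairs
$(a,b)$ reach all the displayed variables. Each root $\beta$ is given by its
coefficients in the simple roots.
\[
\begin{array}{lc|lc}
\multicolumn{2}{c|}{E_6}&\multicolumn{2}{c}{E_7}\\\hline
(0,4'')&001111&(0,9),\ (18,27)&0112221\\
(4'',8)&010111&(0,9')&1112211\\
(0,8')&111221&(0,9''),\ (9',18)&1122111\\
(8,12')&101110&&\\
(8,12''),\ (12',16)&111100&&
\end{array}
\]
Hence $D_j\neq0$.
\end{proof}

\begin{lem}\label{lem:quantum}
For $(\eta,u)\in Y$ we have $e_n^*(\eta^{-1})=p_\bullet(u)/p_\ell(u)$.
\end{lem}

\begin{proof}
Applying $\bw_Pu\bw_0\in\eta^{-1}B_-$ to $v_0$ shows that $\bw_Puv_\ell$ is a
nonzero multiple of
\[
\eta^{-1}v_0=v_0+e_n^*(\eta^{-1})v_1+\cdots.
\]
We have $\bw_Pv_0=v_0$ and $\bw_Pv_\circ=v_1$. There is no sign in the second
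equality: the weight of $v_\circ$ is dominant for $W_P$, so each successive factor
$\bar s_i$ of $\bw_P$ acts as $f_i$ or as the identity. Hence
$e_n^*(\eta^{-1})=\kappa/p_\ell(u)$, where $\kappa$ is the coefficient of
$v_\circ$ in $uv_\ell$.

Normalize the lowest root vector by $f_\theta v_\circ=v_0$. It commutes with all
$f_i$. Write $f_\theta v_\ell=\gamma v_\bullet$, and choose a monomial $F$ in the
$f_i$ with $Fv_\ell=v_\circ$. Then $v_0=f_\theta Fv_\ell=\gamma Fv_\bullet$. As
$Fv_\bullet$ is a basis vector or zero, $\gamma=1$. Therefore
$\kappa=\low{f_\theta uv_\ell}=\low{uf_\theta v_\ell}=p_\bullet(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
By (F2), $U_-^P$ is isomorphic to the open subset
$\{\Delta_1\cdots\Delta_n\neq0\}$ of $B_+\backslash B_+wB_+$. By Lemmas
\ref{lem:E6}, \ref{lem:E7} and \ref{lem:b}, Proposition \ref{prop:crit} applies to
every $D_j$, so this subset is $\{D_1\cdots D_n\neq0\}$. By (F1), the cell
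$B_+\backslash B_+wB_+$ projects isomorphically onto $\{p_\ell\neq0\}\subset\cmX$.
Thus $\pi$ is an isomorphism from $U_-^P$ onto $\mX_\can$. The map $\varphi$ is an
isomorphism by Lemma \ref{lem:Y}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pot}]
Let $u\in U_-^P$. Since $f_i\xi_j=0$ and $f_ie_j\xi_j=\delta_{ij}\xi_j$, we have
$u\xi_j=\xi_j$ and $ue_j\xi_j=e_j\xi_j+f_j^*(u)\xi_j$. As $N_j=e_jD_j$,
Proposition \ref{prop:crit} gives
\[
\frac{N_j(u)}{D_j(u)}=\frac{\low{ue_j\xi_j}}{\low{u\xi_j}}=f_j^*(u).
\]
Together with Lemma \ref{lem:quantum}, this shows that \eqref{eq:Wcan} and
\eqref{eq:WLie} agree term by term.
\end{proof}

\end{document}
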